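# Limits of Darboux Transformations and McKean's Additive Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all strong resolvent limits of $N$-fold Darboux transforms of a one-dimensional Schrödinger operator that is bounded from below and has a smooth potential. They are exactly the operators whose spectrum lies in the original spectrum and whose reflection coefficient is nowhere larger in modulus. No decay, recurrence or spectral type is assumed. This settles, for strong resolvent convergence, McKean's conjecture relating additive classes to unimodular spectral classes.

## Introduction

This note describes every Schrödinger operator that can be reached from a given one by infinitely many Darboux transformations. We solve the following problem:

*Given a potential $V$, find all limits, as $N\to\infty$, of its $N$-fold Darboux transforms.*

The problem comes from McKean's program of foliating the space of potentials by invariant manifolds of the KdV equation. In 1986 he made the following conjecture [12]:

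*The additive class of $V$, obtained by closing up under Darboux transformations, coincides with the unimodular spectral class of $V$.*

We first recall the notions involved. Let $\mathcal Q$ be the set of real $V\in C^\infty(\mathbb R)$ for which $-d^2/dx^2+V$ is bounded from below on $C_0^\infty(\mathbb R)$. Its closure $H(V)$ is self-adjoint. Let $\psi_\pm(z,x)$ be the solutions of $-\psi''+V\psi=z\psi$ that are square integrable near $\pm\infty$. For $\zeta<\inf\sigma(H(V))$, McKean's *addition* is the Darboux transformation
$$A^\pm_\zeta V=V-2\partial_x^2\ln\psi_\pm(\zeta,x).\tag{1}$$
It preserves $\mathcal Q$ and the spectrum [3]. Additions commute, and $N$ of them at distinct energies give [2]
$$V_N=V-2\partial_x^2\ln W\big(\psi_{\varepsilon_1}(\zeta_1),\dots,\psi_{\varepsilon_N}(\zeta_N)\big),\qquad \varepsilon_j=\pm .\tag{2}$$
This is the Wronskian form of the $N$-soliton determinant, on the background $V$.

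Put $p=\psi_+'/\psi_+$ and $q=\psi_-'/\psi_-$ at $x=0$. Then $p$ and $-q$ are Herglotz functions of $z$. The Weyl matrix and the reflection coefficient are
$$M=\frac1{q-p}\begin{pmatrix}1&(p+q)/2\\(p+q)/2&pq\end{pmatrix},\qquad R(\lambda)=\frac{p-\bar q}{|p-q|}(\lambda+i0).\tag{3}$$
The matrix measure $\Omega$ of $M$ satisfies
$$\big(\det d\Omega/d\lambda\big)^{1/2}=(2\pi)^{-1}(1-|R|^2)^{1/2}\quad\text{a.e.}\tag{4}$$
The modulus $|R|$ does not change when a real Möbius map is applied to both $p$ and $q$. In particular, it is independent of the base point. The *unimodular class* of $V$ consists of those $U\in\mathcal Q$ with
$$d\Omega_U=G\,d\Omega_V\,G^T,\qquad G(\lambda)\text{ real and measurable},\quad \det G=1.\tag{5}$$

The conjecture has been studied for special classes, notably rapidly decreasing and periodic potentials [5, 13]. Isospectral sets have been described by explicit deformations for periodic potentials [6] and for decaying perturbations of $x^2$ [1, 14]. Finitely many deformations of a general potential are treated in [9], and additions are discussed as operations on Herglotz functions in [19]. Remling [17] showed that $|R|$ can only decrease in a limit. We know of no converse for general potentials. Even for discrete spectrum, describing the isospectral class is listed as an open problem in [7].

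Gesztesy, Karwowski, and Zhao [8] solved an inverse spectral problem by letting $N\to\infty$ in the soliton determinant with prescribed spectral data. They analyzed the limit through its Weyl functions and strong resolvent convergence. Our aim is to study the analogous limits of (2), for an arbitrary background.

## Main results

The conjecture needs a topology. We define the *additive class* $\mathfrak A(V)$ as the set of $U\in\mathcal Q$ such that $H(V_N)\to H(U)$ in the strong resolvent sense, for some potentials $V_N$ obtained from $V$ by finitely many additions.

**Theorem 1.** *Let $U,V\in\mathcal Q$. Then $U\in\mathfrak A(V)$ if and only if*
$$\sigma(H(U))\subseteq\sigma(H(V))\qquad\text{and}\qquad |R_U|\le|R_V|\ \text{ a.e.}\tag{6}$$

For McKean's classes this gives

**Theorem 2.** *Let $U,V\in\mathcal Q$.*

(i) *If $U$ lies in the unimodular class of $V$, then $\mathfrak A(U)=\mathfrak A(V)$. In particular, $U$ is a limit of iterated additions of $V$.*

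(ii) *Conversely, if $\mathfrak A(U)=\mathfrak A(V)$ and $H(U)$ is unitarily equivalent to $H(V)$, then $U$ lies in the unimodular class of $V$.*

Thus additions generate every unimodular class, as conjectured. The reverse inclusion needs the qualifications in (ii). For instance, the additive class of a single soliton contains $0$, and (6) does not distinguish point spectrum from singular continuous spectrum.

If $H(V)$ has simple spectrum, then $|R_V|=1$ a.e., and $\mathfrak A(V)$ consists of all $U$ with $\sigma(H(U))\subseteq\sigma(H(V))$. Hence every smooth potential isospectral to the harmonic oscillator is a limit of potentials (2) built from parabolic cylinder functions. At the other extreme, suppose $V$ is reflectionless on its spectrum $E$, an arbitrary closed set. Then $\mathfrak A(V)$ consists of all potentials that have spectrum in $E$ and are reflectionless on $E$.

## Proofs

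We normalize $H(V)\ge1$ and write $E=\sigma(H(V))$ and $r=|R_V|$. The addition $A_\zeta^\pm$ acts on both $m=p$ and $m=q$ by
$$m(z)\mapsto-h+\frac{\zeta-z}{m(z)-h},\qquad h=p(\zeta)\ \text{ for }+,\quad h=q(\zeta)\ \text{ for }-.\tag{7}$$
It therefore preserves $|R|$.

We begin with the necessity of (6). For $2\times2$ matrices $A\ge0$ one has $2(\det A)^{1/2}=\inf\operatorname{tr}(BA)$, the infimum being over $B>0$ with $\det B=1$. Consequently:

$(*)$ *A common lower bound for $(\det d\Omega_j/d\lambda)^{1/2}$ persists under vague convergence of nonnegative matrix measures $\Omega_j$.*

Let $H(V_N)\to H(U)$. The inclusion of spectra is standard. Fix $\zeta<1$ and normalize $\psi_\pm(\zeta)$ to have Wronskian one. Apply the resolvents at $\zeta$ to nonnegative test functions supported in $(-2,-1)$ and in $(1,2)$. This shows that, with a suitable normalization, the vectors $f_\pm=\psi_\pm(\zeta)1_{\{\pm x>0\}}$ for $V_N$ converge in $L^2$ to those for $U$. Their joint spectral measures therefore converge weakly. These measures have the form $(\lambda-\zeta)^{-2}C\,d\Omega\,C^T$, where $C$ is built from the Cauchy data of $\psi_\pm(\zeta)$ and $|\det C|=1$. Now (4) and $(*)$ give $|R_U|\le r$.

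The proof of sufficiency takes place in a space of Weyl functions. Let $\mathcal O=\mathbb C\setminus[1,\infty)$. Let $\mathcal P$ be the set of pairs $X=(p,q)$ of functions analytic in $\mathcal O$ such that:

- $p$ and $-q$ are Herglotz functions, real on $(-\infty,1)$, and $p<q$ there;
- $p(k^2)/k\to i$ and $q(k^2)/k\to-i$ as $k\to\infty$ in $\operatorname{Im}k\ge1$.

This set is complete in the norm $\sup_{\operatorname{Im}k\ge1}(|p(k^2)|+|q(k^2)|)/|k|$. Norm convergence implies locally uniform convergence in $\mathcal O$. We write
$$F=p-q,\qquad D=p+q,\qquad \xi=\pi^{-1}\arg F(\lambda+i0).$$
The measures of $p$ and $-q$ are $\rho^+$ and $\rho^-$, and $\rho=\rho^++\rho^-$. We put $C[\mu](z)=\int d\mu(\lambda)/(\lambda-z)$. On the real axis,
$$\operatorname{Re}R=\cos\pi\xi,\qquad \operatorname{Im}p=\tfrac12|F|(\sin\pi\xi+\operatorname{Im}R),\qquad -\operatorname{Im}q=\tfrac12|F|(\sin\pi\xi-\operatorname{Im}R).\tag{8}$$

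**Lemma 3.** *The pair of a potential in $\mathcal Q$ with $H\ge1$ belongs to $\mathcal P$. Moreover,*
$$F(k^2)=2ik\big(1+O(|k|^{-2}+e^{-2\operatorname{Im}k})\big)\quad\text{as }k\to\infty,\ \operatorname{Im}k\ge1,$$
*and $F(k^2)/k\to2i$ along every horizontal line in $\mathbb C_+$.*

*Proof.* Let $p(z,x)=\psi_+'/\psi_+$ and $w(x)=p(0,x)$. The function $\mu=(p(k^2,x)-w)/k$ is Herglotz in $k$. Hence $\sigma=(i-\mu)/(i+\mu)$ satisfies $|\sigma|\le1$, and the Riccati equation becomes
$$\sigma'=-2ik\sigma+w(1-\sigma^2).$$
The function $w/(2ik)-w'/(2ik)^2$ solves this equation up to $O(|k|^{-2})$. Integrating the equation for the difference from $x=\ell$ back to $0$ gives
$$\sigma(k,0)=w(0)/(2ik)+O_\ell\big(|k|^{-2}+e^{-2\ell\operatorname{Im}k}\big).$$
Any limit of horizontal translates of $\sigma(\cdot,0)$ is bounded and is $O(e^{-2\ell\operatorname{Im}k})$ for every $\ell$, so it vanishes. The claims for $p$ follow, and $q$ is treated by reflection. ∎

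A *shift* replaces $(p,q)$ by $(p+d,q+d)$ with $d\in\mathbb R$. Let $\mathcal A$ be the closure in $\mathcal P$ of the shifts of the pairs of all iterated additions of $V$. It is invariant under shifts and under (7). By $(*)$, $|R_X|\le r$ for all $X\in\mathcal A$.

Let $K\subset(0,\infty)$ be a compact interval. We call $Z$ a *modification of $X$ on $K$* if
$$p_Z=gp_X+h,\qquad q_Z=gq_X+h,\qquad g=\exp C[(\xi_Z-\xi_X)1_K\,d\lambda],$$
where $h$ is analytic off $K$, including at infinity, and real on $\mathbb R\setminus K$. Outside $K$ we then have $\xi_Z=\xi_X$ and $\rho_Z^\pm=g\rho_X^\pm$.

**Lemma 4.** (i) *Let $X_j\to X$, and let $Z_j\in\mathcal A$ be modifications of $X_j$ on intervals $K_j\downarrow K$. After shifts, a subsequence of $Z_j$ converges to a modification of $X$ on $K$.*

(ii) *Let $Z_j\to Z$ be modifications of one pair on $K$. If $R_{Z_j}$ converges in measure on $S\subseteq K$, then its limit is $R_Z$. Moreover, $\operatorname{Im}p_{Z_j}\to\operatorname{Im}p_Z$ and $\operatorname{Im}q_{Z_j}\to\operatorname{Im}q_Z$ in measure on $S$.*

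*Proof.* (i) The $g_j$ form a normal family, so $F_{Z_j}(i)$ is bounded. After shifts, $p_{Z_j}(i)$ is bounded too. Then $h_j=O(|\operatorname{Im}z|^{-1})$ locally, uniformly in $j$. Since $h_j$ is analytic off $K_j$, it is locally bounded off $K$. Pass to convergent subsequences of $g_j$ and $h_j$.

(ii) The differences $\xi_{Z_j}-\xi_Z$ tend to zero weakly in $L^2(K)$ and strongly in $L^2(S)$. Up to a constant factor, their Hilbert transforms are $\ln|F_{Z_j}/F_Z|$. These tend to zero in measure on $S$, as one sees by approximating $S$ and $K\setminus S$ from inside by compact sets.

By (8), $\operatorname{Im}p_{Z_j}$ and $-\operatorname{Im}q_{Z_j}$ converge in measure on $S$ to functions $a_\pm$ with sum $\operatorname{Im}F_Z$. Vague convergence of the measures and Fatou's lemma give $\operatorname{Im}p_Z\ge a_+$ and $-\operatorname{Im}q_Z\ge a_-$. Both inequalities must be equalities. ∎

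Next we build from additions flows that act locally in energy.

**Lemma 5.** *Let $X\in\mathcal A$ and let $u\in C_0^\infty((0,\infty))$ be real. There is a $C^1$ curve $X_t\in\mathcal A$, $0\le t<t_0$, with $X_0=X$, whose components both solve*
$$\dot m=Bm-A,\qquad B=C[u(\rho^+-\rho^-)],\quad A=C[\pi^{-1}u\operatorname{Im}(pq)].\tag{9}$$
*Here $\operatorname{Im}(pq)$ denotes the boundary distribution. Each $X_t$ is a modification of $X$ on any compact interval containing $\operatorname{supp}u$, and*
$$(\xi_t-\xi_0)\,d\lambda=\int_0^tu(\rho^+_\tau-\rho^-_\tau)\,d\tau.\tag{10}$$
*For a.e. $\lambda$, the boundary values of $p_t,q_t$ arise from those of $p,q$ by a real Möbius map depending continuously on $t$. As long as they are finite,*
$$\dot R=iu(\operatorname{Im}F)R.\tag{11}$$

*Proof.* Expanding (7) gives
$$A^-_{\zeta+t}A^+_\zeta m=m+\frac t{F(\zeta)}\,\mathcal G_\zeta m+O(t^2),\qquad \mathcal G_\zeta m=\frac{(m-p(\zeta))(m-q(\zeta))}{\zeta-z}-1.\tag{12}$$
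This holds in norm, uniformly on a small ball $\mathcal N\subset\mathcal P$ about $X$.

Extend $u$ to a smooth function supported near the real axis, with $u(\bar\zeta)=\overline{u(\zeta)}$ and $\bar\partial u$ vanishing to infinite order on $\mathbb R$. By the Cauchy–Pompeiu formula,
$$\mathcal G_um:=-\frac1\pi\int\bar\partial u(\zeta)\,\mathcal G_\zeta m\;d^2\zeta=um^2+\beta m+\gamma,\tag{13}$$
where
$$\beta(z)=-\frac1\pi\int\frac{\bar\partial u\,D}{z-\zeta}\,d^2\zeta,\qquad \gamma(z)=\frac1\pi\int\frac{\bar\partial u\,pq}{z-\zeta}\,d^2\zeta .$$
The numerators are bounded. Hence $\beta$ and $\gamma$ are continuous on $\mathbb C$, and they are real on $\mathbb R$. The functions $\beta+uD$ and $upq-\gamma$ are analytic off $\mathbb R$ and vanish at infinity. Their jumps identify them as $B$ and $A$. Since $m^2=Dm-pq$, we obtain $\mathcal G_um=Bm-A$.

The map $\zeta\mapsto\mathcal G_\zeta$ is analytic from $\mathcal O$ into the Banach space of bounded vector fields on $\mathcal N$. By the Hahn–Banach theorem, $\mathcal G_u$ is therefore a uniform limit of real linear combinations $\mathcal G$ of fields $\mathcal G_\zeta$ with $\zeta<1$. By (12), a composition of additions takes $X'\in\mathcal A\cap\mathcal N$ to $X'+\tau\mathcal G(X')+O(\tau^2)$. This produces approximate Euler polygons for $\mathcal G_u$ with vertices in $\mathcal A$.

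The field $\mathcal G_u$ is continuous. Its range is relatively compact, because $A,B=O(1/z)$. The Arzelà–Ascoli theorem now gives the curve.

Equation (9) is linear with coefficients analytic off $\operatorname{supp}u$, so $X_t$ is a modification. The equation $\dot F=BF$ gives (10). Finally, the coefficients of the Riccati equation (13) are continuous up to the real axis and real there. This gives the Möbius maps, and (11) follows by differentiating (3). ∎

We also need additions at complex energies. For $T>0$ and $\zeta\in\mathbb C_+$ put
$$s(m)=\frac{iT-m}{iT+m},\qquad b_\zeta(z)=\frac{z-\zeta}{z-\bar\zeta}.$$

**Lemma 6.** *Let $X\in\mathcal A$. If $s(p(\zeta))=0$, then the pair defined by $s(\tilde m)=s(m)/b_\zeta$, for $m=p,q$, belongs to $\mathcal A$. If $s(-q(\zeta))=0$, the same holds for $s(\tilde m)=s(m)b_\zeta$.*

*Proof.* Define $X(\zeta)=A^+_\zeta A^+_{\bar\zeta}X$ by (7). It lies in $\mathcal A$ for real $\zeta<1$. Additions commute, and $A_\zeta^-$ inverts $A_\zeta^+$. These identities and (12) extend analytically to complex energies. Hence, along a smooth path $\zeta(t)$ from $(-\infty,1)$ into $\mathbb C_+$, the pair $X(\zeta(t))$ moves with velocity
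$$-\dot\zeta\,\mathcal G_\zeta/F(\zeta)-\dot{\bar\zeta}\,\mathcal G_{\bar\zeta}/F(\bar\zeta).$$
This field is locally Lipschitz in the supremum norm over $\operatorname{Im}k\ge y$, provided $y>0$ is small. So $X(\zeta(t))$ coincides locally with the solution in $\mathcal A$ given by the Euler polygons of Lemma 5. As $\mathcal A$ is closed, $X(\zeta)\in\mathcal A$ along the whole path.

If $p(\zeta)=iT$, two applications of (7) show that the components $m_2$ of $X(\zeta)$ satisfy
$$s(m_2-T^{-1}\operatorname{Im}\zeta)=s(m)/b_\zeta .$$
A shift gives the first claim. The second is its mirror image. ∎

The next two lemmas control $\xi$ and the phase of $R$.

**Lemma 7.** *Let $X\in\mathcal A$ and $I=(a,b)$ with $a>0$. If $\xi_X$ does not vanish a.e. on any interval $(b-\delta,b)$, then $\mathcal A$ contains a modification of $X$ on $\bar I$ with $\xi\ge1/2$ on $I$. If $1-\xi_X$ does not vanish a.e. on any interval $(a,a+\delta)$, there is one with $\xi\le1/2$ on $I$.*

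*Proof.* Let $w=e^{n\lambda}$. By Lemma 4(i), $\int_Iw\xi$ attains a maximum among the modifications of $X$ on $\bar I$ in $\mathcal A$. Apply Lemma 5 at a maximizer, with $u\in C_0^\infty(I)$.

By (10), the first derivative of the functional is $\int wu\,d(\rho^+-\rho^-)$. Since $u$ is arbitrary, $\rho^+=\rho^-$ on $I$. Thus $D$ is real analytic across $I$, and $B=0$ at $t=0$. Since $4pq=D^2-F^2$, equation (9) gives $\operatorname{Im}\dot D=\frac12u\operatorname{Im}F^2$ at $t=0$. The second derivative is therefore $(2\pi)^{-1}\langle\operatorname{Im}F^2,wu^2\rangle$, and it must be nonpositive. It follows that $\operatorname{Im}F^2\le0$ on $I$ as a distribution.

By the Poisson formula and reflection, for $\lambda$ in a compact subset of $I$ and small $y>0$,
$$2\operatorname{Re}F\cdot\operatorname{Im}F\le Cy\qquad\text{at }\lambda+iy.$$
Every Herglotz function satisfies $|F'|\le y^{-1}\operatorname{Im}F$. Hence the functions $(\operatorname{Re}F(\cdot+iy))_+^2$ are locally Lipschitz, uniformly in $y$. They converge to a continuous function $\varphi$ on $I$.

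Where $\varphi>0$ we have $\operatorname{Im}F=O(y)$, so $F$ is analytic, positive and increasing there. Therefore $\{\varphi>0\}=(c,b)$ for some $c\in[a,b]$. This means $\xi\ge1/2$ on $(a,c)$ and $\xi=0$ on $(c,b)$.

Comparison with $X$ gives
$$|I|e^{nc}\ge e^{n(b-\delta)}\int_{b-\delta}^b\xi_X>0\qquad\text{for every small }\delta>0.$$
So $c\to b$ as $n\to\infty$, and Lemma 4(i) proves the first claim. For the second, maximize $\int_Ie^{-n\lambda}(1-\xi)$ and use $(\operatorname{Re}F)_-^2$. ∎

**Lemma 8.** *Let $X\in\mathcal A$ and $S\subseteq K$, with $\operatorname{Im}F_X>0$ a.e. on $S$. Let $R^*$ be measurable on $S$, with $|R^*|=|R_X|$, and with $\operatorname{Im}R^*\operatorname{Im}R_X\ge0$ wherever $|R_X|=1$. Then $\mathcal A$ contains a modification of $X$ on $K$ with $R=R^*$ on $S$ and $\xi=\xi_X$ on $K\setminus S$.*

*Proof.* For $\lambda\in S$ let $\Gamma(\lambda)$ be the circle $|R|=|R_X(\lambda)|$ if this radius is less than one. Otherwise let it be the closed upper or lower unit half circle containing $R_X(\lambda)$. Let $d_\lambda$ be arc length on $\Gamma(\lambda)$. Then $\pi|\xi-\xi'|\le d_\lambda(R,R')$, with equality on half circles.

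Consider the modifications $Z\in\mathcal A$ of $X$ on $K$ with $R_Z\in\Gamma$ a.e. on $S$. By Lemma 4 they form a complete pseudometric space under
$$d(Z,Z')=\int_Sd_\lambda(R_Z,R_{Z'})\,d\lambda+\pi\int_{K\setminus S}|\xi_Z-\xi_{Z'}|\,d\lambda .$$
The curves of Lemma 5 with $\operatorname{supp}u\subset K$ stay in this space.

Let $J(\lambda)=\{\xi_X(\lambda)\}$ off $S$. On $S$, let $J(\lambda)$ be the segment from $\xi_X$ to $\pi^{-1}\arccos\operatorname{Re}R^*$ if $\Gamma(\lambda)$ is a half circle, and $[0,1]$ otherwise. Put
$$\Phi_n(Z)=\int_Sd_\lambda(R_Z,R^*)\,d\lambda+n\pi\int_K\operatorname{dist}(\xi_Z,J)\,d\lambda .$$
Ekeland's principle [4] gives $Z_n$ with $\Phi_n(Z_n)\le\Phi_n(X)$ and
$$\Phi_n(Z)\ge\Phi_n(Z_n)-\tfrac12d(Z,Z_n)\qquad\text{for all }Z.\tag{14}$$

We claim that $Z_n$ satisfies $R=R^*$ or $\operatorname{Im}F=0$ at almost every point of $S$. Suppose not. Then there is a compact set $Q\subset S$ of positive measure, interior to $K$ and carrying no singular part of $\rho$, on which $R\ne R^*$ and $\operatorname{Im}F>0$. We may assume that a shortest arc from $R$ to $R^*$ has the same orientation throughout $Q$, say the positive one. (Otherwise replace $u$ by $-u$ below.)

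Choose $0\le u\le1$, supported in $K$, with $u=1$ on $Q$ and $\int u\,d\rho\le\rho(Q)+\varepsilon$. Let $X_t$ be the curve starting at $Z_n$. Let $\Delta_t$ be the integrand of $d(Z_n,X_t)$, and put $\mu_t=\int_0^tu\rho_\tau\,d\tau$. By (10) and (11), $\Delta_t\,d\lambda\le\pi\mu_t$.

Let $Q_t\subseteq Q$ be the set where $R$ has moved toward $R^*$, without reaching it, throughout $[0,t]$. These sets exhaust almost all of $Q$ as $t\downarrow0$. By (11) and Fatou's lemma,
$$\liminf_{t\downarrow0}\frac1t\int_{Q_t}\Delta_t\ge\gamma_0:=\int_Q|R|\operatorname{Im}F>0,\qquad \liminf_{t\downarrow0}\frac{\mu_t(Q_t)}t\ge\rho(Q).$$
Since $\mu_t(\mathbb R)/t\to\int u\,d\rho$, we get $\int_{K\setminus Q_t}\Delta_t\le\pi\varepsilon t+o(t)$.

On $Q_t$ the integrand of $\Phi_n$ decreases by at least $\Delta_t$. Elsewhere it increases by at most $(1+n)\Delta_t$. Thus (14) gives $\gamma_0\le(2n+3)\pi\varepsilon$, which is false for small $\varepsilon$. This proves the claim.

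Now $\Phi_n(X)$ does not depend on $n$, so $\int_K\operatorname{dist}(\xi_{Z_n},J)\to0$. At points of $S$ where $R_{Z_n}\ne R^*$, the value $\xi_{Z_n}$ is $0$ or $1$ and lies outside $J$. The measure of this set therefore tends to zero. Lemma 4 completes the proof. ∎

The spectrum $E$ enters through the following lemma.

**Lemma 9.** *Let $L\in E$ and $K=[\frac12,L]$. Let $P:K\to\{0,1\}$ be a step function. Assume that each maximal interval of $\{P=1\}$ has its right endpoint in $E$, and each maximal interval of $\{P=0\}$ has its left endpoint in $E$. Then $\mathcal A$ contains a modification of $V$ on $K$ with $R=(1-2P)r$ on $K$.*

*Proof.* Put $\xi^*=\pi^{-1}\arccos((1-2P)r)$. Since $|R|\le r$ on $\mathcal A$, we have $(2P-1)(\xi^*-\xi_X)\ge0$ for $X\in\mathcal A$. So $\Phi(X)=\int_K|\xi_X-\xi^*|$ is affine in $\xi_X$, and hence continuous on $\mathcal A$. Let $Z$ minimize $\Phi$ among the modifications of $V$ on $K$ in $\mathcal A$.

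Choose shifted pairs $X_j\to Z$ of iterated additions of $V$. They have spectrum $E$ and satisfy $|R_{X_j}|=r$. By Lemma 4(i) and minimality, modifications of $X_j$ on intervals shrinking to $K$ can lower $\Phi(X_j)$ only by $o(1)$.

Let $S_j=K\cap\{\operatorname{Im}F_{X_j}>0\}$. Lemma 8 lowers $\Phi(X_j)$ by $\int_{S_j}|\xi_{X_j}-\xi^*|$, so this integral tends to zero. On $K\setminus S_j$ we have $\xi_{X_j}\in\{0,1\}$ and $\xi^*=P$.

Let $I=(a,b)$ be a maximal interval of $\{P=1\}$, and put $N_j=I\cap\{\xi_{X_j}=0\}$. Approximate $N_j$ in measure, to within $1/j$, by finitely many subintervals of $I$. Prolong each of them to the right across the largest adjacent interval on which $\xi_{X_j}=0$ a.e., and then slightly further, to a density point of $\{\xi_{X_j}>0\}$.

An open interval on which $\xi_{X_j}=0$ contains no spectrum, whereas $b\in E$. So the prolonged intervals can be made to end before $b+1/j$, and their union differs from $N_j$ by a set of measure $O(1/j)$. After merging, they satisfy the hypothesis of Lemma 7. Applying that lemma to each of them lowers $\Phi$ by at least $|N_j|/2-O(1/j)$. Hence $|N_j|\to0$.

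The intervals of $\{P=0\}$ are treated symmetrically. Thus $\Phi(Z)=0$. Then $\operatorname{Re}R_Z=(1-2P)r$, and $|R_Z|\le r$ gives the result. ∎

We must also divide the measure $\rho$ between the two half-lines.

**Lemma 10.** *Let $Z_j\to Z$ in $\mathcal A$. Suppose $\operatorname{Im}p_{Z_j}\to a_+$ and $-\operatorname{Im}q_{Z_j}\to a_-$ in measure on $K$. Divide $K$ into finitely many intervals, each marked $+$ or $-$. Then $\mathcal A$ contains a modification of $Z$ on $K$ with the same $F$, such that $\rho^\pm\le\pi^{-1}a_\pm\,d\lambda$ in the interior of each interval marked $\pm$.*

*Proof.* We use Rudin's form of Frostman's theorem [18]: if $f$ is bounded, analytic and nonconstant, then the inner factor of $f-w$ is a Blaschke product for all $w$ outside a set of capacity zero. So for a.e. $T$, the function $\sigma_j=s(p_{Z_j})$ has no singular inner factor. For such $T$,
$$-\ln|\sigma_j(z)|=-\sum_\zeta\ln|b_\zeta(z)|+\frac1\pi\int\frac{\operatorname{Im}z}{|\lambda-z|^2}\,\omega_j(\lambda)\,d\lambda,$$
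where $\zeta$ runs over the zeros of $\sigma_j$ and $\omega_j=-\ln|\sigma_j(\cdot+i0)|$.

If $T=T_j\to\infty$, then $-\frac12T_j\ln|\sigma_j|\to\operatorname{Im}p_Z$ locally uniformly in $\mathbb C_+$. Hence, vaguely on the closed upper half-plane,
$$\sum_\zeta T_j(\operatorname{Im}\zeta)\,\delta_\zeta+(2\pi)^{-1}T_j\,\omega_j\,d\lambda\ \longrightarrow\ \rho_Z^+.\tag{15}$$

Write $a_j=\operatorname{Im}p_{Z_j}$. Then $\frac12T\omega_j\le\varphi_T(a_j)$, where
$$\varphi_T(a)=\tfrac12T\ln\left|\frac{T+a}{T-a}\right|.$$
As $T\to\infty$, $\varphi_T(a)\to a$ locally uniformly. The mean of $\varphi_T(a)$ over $T\in[\tau,2\tau]$ is at most $C\min(a,\tau)$.

By Fatou's lemma, $a_+\in L^1(K)$. If $\tau_j\to\infty$ slowly enough, then $\min(a_j,\tau_j)\to a_+$ in $L^1(K)$. By averaging over $T$, we can therefore choose admissible $T_j\in[\tau_j,2\tau_j]$ with $\varphi_{T_j}(a_j)\to a_+$ in $L^1(K)$. The same $T_j$ can be made to work for $-q_{Z_j}$.

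Consider the zeros of $\sigma_j$ with $\operatorname{Im}\zeta<1$ that lie above the intervals marked $+$. Keep finitely many of them, so that the omitted mass in (15) tends to zero, and let $B_j^+$ be the product of their factors $b_\zeta$. Along a subsequence their masses converge to a measure $\beta^+$ on those closed intervals. In the interiors,
$$\beta^+\ge\rho_Z^+-\pi^{-1}a_+\,d\lambda .$$
Moreover, $T_j\ln B_j^+\to2iC[\beta^+]$ off $K$. Define $B_j^-$ and $\beta^-$ in the same way from $-q_{Z_j}$ and the intervals marked $-$.

By Lemma 6, the pair given by $s(\tilde m)=s(m)B_j^-/B_j^+$ lies in $\mathcal A$. Explicitly,
$$\tilde m=\frac{m-t_j}{1+mt_j/T_j^2},\qquad t_j=T_j\tan\Big(\frac1{2i}\ln\frac{B_j^+}{B_j^-}\Big)\longrightarrow h:=C[\beta^+-\beta^-].$$
Since $t_j=O(1/z)$ uniformly in $j$, these pairs converge in norm to $(p_Z-h,q_Z-h)$. This is the required modification. ∎

The last lemma passes from Weyl functions to operators. For $X\in\mathcal P$, let $\nu^\pm$ be the even extension of the measure $\lambda^{-1}\rho^\pm$ in the variable $\kappa=\lambda^{1/2}$. Then $\frac12\nu^+$ is the measure of the Herglotz function $(p(k^2)-p(0))/k$, and similarly for $\nu^-$. The translates of $\nu^\pm$ therefore tend to $(2/\pi)\,d\kappa$ at infinity.

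Write $X_j\rightsquigarrow X$ if $F_{X_j}\to F_X$ locally uniformly in $\mathcal O$ and
$$\sup_{c\in\mathbb R}\Big|\int f(\kappa-c)\,d(\nu_j^\pm-\nu^\pm)(\kappa)\Big|\to0\qquad\text{for every continuous }f\text{ of compact support}.$$
This convergence is given by a pseudometric and is insensitive to shifts. It follows from norm convergence, by the continuity theorem for Herglotz functions applied to translates.

**Lemma 11.** *Let $U,V_j\in\mathcal Q$ have operators $\ge1$. If $V_j\rightsquigarrow U$, then $H(V_j)\to H(U)$ in the strong resolvent sense.*

*Proof.* Let $v_j(\lambda,t)$ be the solution with $v_j(0)=0$ and $v_j'(0)=1$. Fix $x>0$. The transform $f\mapsto\int_0^xfv_j\,dt$ maps $L^2(0,x)$ isometrically into $L^2(\rho_j^+)$. Its range is the same for all potentials [16]: it consists of the functions $\hat f(\kappa)/\kappa$, where $\hat f(\kappa)=\int_0^xf(t)\sin\kappa t\,dt$ and $f\in L^2(0,x)$.

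Choose an even Schwartz function $\chi$ whose Fourier transform equals one on $[-2x,2x]$. Then
$$\int|\hat f|^2\,d(\nu_j^+-\nu_U^+)=\int|\hat f|^2\,\big(\chi*(\nu_j^+-\nu^+_U)\big)\,d\kappa=o(1)\|f\|^2,$$
uniformly in $f$. So the inner products on the common range converge in operator norm.

Fix $z<0$ and normalize $\psi_j=\psi_{+,j}(z,\cdot)$ by $\psi_j(0)=1$. The integral $\int_0^xv_j(z,t)^2dt$ is the squared norm of evaluation at $z$. The integral $\int_0^x\psi_j^2$ is the squared norm of the functional $\Phi\mapsto\int\Phi\,d\rho_j^+/(\lambda-z)$. These functionals converge in norm, by vague convergence and the Cauchy–Schwarz inequality for the tails. Hence both integrals converge, for every $x$, to the corresponding ones for $U$.

The quotients $\psi_j/v_j$ are decreasing, with derivative $-v_j^{-2}$. The convergence just proved therefore forces $\psi_j/v_j\to\psi/v$ locally uniformly on $(0,\infty)$. So $v_j^2$ and $v_j^{-2}$ converge weakly to $v^2$ and $v^{-2}$, and
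$$\int_a^b(v_j/v-v/v_j)^2\,dt\to0\qquad\text{for }0<a<b.$$
It follows that $v_j\to v$ and $\psi_j\to\psi$ in $L^2(0,x)$. The same argument applies on the left half-line.

The Green's function at $z$ is built from these solutions and $-1/F(z)$. Thus the resolvents converge weakly for all $z<0$. By Vitali's theorem they converge weakly for nonreal $z$, and hence strongly. ∎

*Proof of Theorem 1.* Assume (6). Choose the origin so that no eigenfunction of $H(U)$ vanishes there. Then $\rho_U^+$ and $\rho_U^-$ have no common atom. Fix $L\in E$, and put $K=[\frac12,L]$ and $\Sigma=K\cap\{r<1\}$.

*Step 1: matching $\xi$ below $L$.* Below $\inf E$ we have $\xi_U=1$. In each gap of $E$, the function $-1/F_U$ is analytic and increasing, so $\xi_U$ is $0$ on an initial segment and $1$ on the rest.

Divide $[\inf E,L]$ by finitely many points of $E$ into intervals that are either gaps or shorter than $1/n$. On each of them let $P_n$ be first $0$ and then $1$, with the same integral as $\xi_U$. Put $P_n=1$ below $\inf E$. Then $P_n$ is admissible in Lemma 9, and $P_n\to\xi_U$ weakly.

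Next divide $K$ into finitely many marked intervals, at points that are not atoms of $\rho_U$. On an interval marked $\pm$ put
$$R^*=\cos\pi\xi_U\mp i(r^2-\cos^2\pi\xi_U)^{1/2}.$$
Lemmas 9 and 8 give modifications $Z_n\in\mathcal A$ of $V$ on $K$ with $R=R^*$ on $\Sigma$ and $\xi=P_n$ on $K\setminus\Sigma$. After shifts, a subsequence converges to a modification $Z$ with $\xi_Z=\xi_U$ on $K$. Thus
$$F_Z=F^L:=F_V\exp C[(\xi_U-\xi_V)1_K\,d\lambda],$$
whatever the marking. Let $\rho^L$ be the measure of $F^L$.

*Step 2: matching $\rho^\pm$ below $L$.* Put
$$\rho^0=(2\pi)^{-1}1_\Sigma\,|F^L|\big(\sin\pi\xi_U-(r^2-\cos^2\pi\xi_U)^{1/2}\big)\,d\lambda .$$
By (8), every pair in $\mathcal A$ with $F=F^L$ satisfies $\rho^\pm\ge\rho^0$.

On $K\setminus\Sigma$ we have $\operatorname{Im}F_{Z_n}=0$, and on $\Sigma$ Lemma 4(ii) applies. So the hypothesis of Lemma 10 holds, and $\pi^{-1}a_\pm\,d\lambda=\rho^0$ on the intervals marked $\pm$. We obtain a pair in $\mathcal A$ with $F=F^L$ and
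$$\rho^+=\rho^0+1_\Theta\,(\rho^L-2\rho^0)\quad\text{on }(0,L),$$
where $\Theta$ is the union of the intervals marked $-$.

The function $g_U=F^L/F_U$ is analytic and positive on $(-\infty,L)$. There $\rho^L=g_U\rho_U$, and $g_U\rho_U^\pm\ge\rho^0$ because $|R_U|\le r$. Hence
$$g_U\rho_U^+=\rho^0+\theta\,(\rho^L-2\rho^0),\qquad 0\le\theta\le1,$$
with $\theta\in\{0,1\}$ at every atom. Such a $\theta$ is a weak limit of functions $1_\Theta$. With $g_V=F^L/F_V$, Lemma 4(i) now gives $X^L\in\mathcal A$ satisfying
$$F_{X^L}=F^L,\qquad \rho^\pm=g_U\rho_U^\pm\ \text{ on }(0,L),\qquad \rho^\pm=g_V\rho_V^\pm\ \text{ on }(L,\infty).\tag{16}$$

*Step 3: the limit $L\to\infty$ in $E$.* Put $l=L^{1/2}$ and
$$\Lambda=\ln(F_U/F_V)=\ln g_V-\ln g_U .$$
Consider the parabola $z=(l+iy)^2$, $y\in\mathbb R$. Since $\operatorname{Im}\Lambda$ is bounded, Lemma 3 gives $|\Lambda|\le C(1+|\ln|y||)$ for $|y|\le1$. It also gives $|\Lambda|\le C(|l+iy|^{-2}+e^{-2|y|})$ for $|y|\ge1$, and $\Lambda\to0$ for each fixed $y\ne0$. Therefore
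$$\eta_L:=\int_{\mathbb R}|\Lambda((l+iy)^2)|\,dy\to0 .$$

The function $\ln g_U$ is analytic inside the parabola and $\ln g_V$ is analytic outside it. Both vanish at infinity there. Up to sign, they are thus the Cauchy integrals of $\Lambda$ over the parabola. For fixed $\delta>0$ and large $L$, this gives
$$|\ln g_U(\kappa^2)|\le C\eta_L/\delta\quad(0\le\kappa\le l-\delta),\qquad |\ln g_V(\kappa^2)|\le C\eta_L/\delta\quad(\kappa\ge l+\delta).\tag{17}$$
It also gives $g_U\to1$ locally uniformly in $\mathcal O$.

Since $|\xi_U-\xi_V|\le1$, the values of $\ln g_V$ at $(l+i\delta)^2$ and at $(l+\delta)^2$ differ by at most an absolute constant. By Lemma 3 and (17), $|F^L((l+i\delta)^2)|\le Cl$ for large $L$, with $C$ independent of $\delta$. So the measures $\nu^\pm$ of $X^L$ give mass at most $C\delta$ to $[l-\delta,l+\delta]$.

Combine this with (16), (17), and the fact that $\nu_U^\pm$ and $\nu_V^\pm$ both approach $(2/\pi)\,d\kappa$ at infinity. We conclude that $X^L\rightsquigarrow U$.

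Each $X^L$ is a norm limit of shifted pairs of iterated additions of $V$. A diagonal sequence therefore satisfies $V_N\rightsquigarrow U$, and Lemma 11 gives $U\in\mathfrak A(V)$. ∎

*Proof of Theorem 2.* Relation (5) implies that the spectra agree. By (4) it also implies $|R_U|=|R_V|$ a.e. So (i) follows from Theorem 1.

Under the hypotheses of (ii), Theorem 1 gives $|R_U|=|R_V|$ a.e. By unitary equivalence, $\Omega_U$ and $\Omega_V$ have densities of equal rank with respect to a common scalar measure. Rank two occurs only on the absolutely continuous part [10], and there the determinants agree by (4). Two nonnegative real $2\times2$ matrices with equal rank and determinant are congruent under $SL(2,\mathbb R)$, and the congruence can be chosen measurably. This is (5). ∎

Theorem 1 concerns strong resolvent convergence. We have not proved that the approximating potentials can be made to converge locally uniformly. That would require a smoother junction at the energy $L$ in (16). Since the steps before that junction use only Herglotz functions, we expect them to apply to Jacobi matrices and the Toda hierarchy as well.

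## Acknowledgments

The theme of limits as $N\to\infty$ appears in [8]. Several ideas are borrowed. The fields (12) are McKean's infinitesimal additions [12]. The necessity of the inequality in (6) is a version of Remling's semicontinuity theorem [17]. Describing Weyl functions by $\xi$ and a splitting of $\rho$, and approximating $\xi$ by step functions, follows Poltoratski and Remling [15]. Inner functions attached to the two half-lines appear in Makarov and Poltoratski [11]. Formula (13) uses the almost analytic extensions of the Helffer–Sjöstrand calculus.
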